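\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{claim}[lemma]{Claim}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{definition}
\newtheorem{construction}[lemma]{Construction}

\newcommand{\ex}{\mathrm{ex}}
\newcommand{\Rem}{\mathrm{Rem}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\Gap}{\mathrm{Gap}}
\newcommand{\F}{\mathbb{F}}

\title{Inapproximability of the Maximum $H$-Free Subgraph Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Let $\ex(G,H)$ be the largest number of edges in an $H$-free subgraph of $G$. Gishboliner and Honest recently proved that computing $\ex(G,H)$ exactly is NP-hard whenever $H$ contains a cycle, the new case being that of bipartite $H$. We show that in this case it is NP-hard even to approximate $\ex(G,H)$ within any constant factor. Unless NP has quasi-polynomial time algorithms, no factor $2^{(\log N)^c}$ is achievable on $N$-vertex inputs, for some $c=c(H)>0$. If $H$ also contains $C_4$ or $C_6$, then the factor $2^{(\log N)^{1-\varepsilon}}$ is NP-hard for every $\varepsilon>0$. As a consequence, we determine which finite families of forbidden subgraphs admit a constant-factor approximation.
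\end{abstract}

\section{Introduction}\label{sec:intro}

How hard is it to find a largest subgraph of a given graph that avoids a fixed pattern? Questions of this kind go back to Yannakakis \cite{Yannakakis}. For a family $\mathcal H$ of graphs, each having an edge, let $\ex(G,\mathcal H)$ be the largest number of edges in a spanning subgraph of $G$ containing no member of $\mathcal H$. The number of edges that must be deleted is then $\Rem_{\mathcal H}(G)=e(G)-\ex(G,\mathcal H)$. For $\mathcal H=\{H\}$ we write $\ex(G,H)$ and $\Rem_H(G)$.

For a single graph $H$, the complexity of exact computation is now known. Alon, Shapira and Sudakov \cite{ASS} proved NP-hardness for non-bipartite $H$. Gishboliner, Levanzov and Shapira \cite{GLS} settled forests, among which star forests are the polynomial cases and all others are NP-hard. Finally, Gishboliner and Honest \cite{GH} proved NP-hardness for every $H$ containing a cycle, thus covering the remaining bipartite graphs.

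Approximation is less well understood. The theorem of \cite{ASS} rules out an additive error of $N^{2-\varepsilon}$ on $N$-vertex inputs, and additive results for generalized Tur\'an problems appear in \cite{CHLMX,GLS26}. As observed in \cite{GH}, the bound of \cite{ASS} fails for bipartite $H$. We consider multiplicative error instead. The quantity $\Rem_H(G)$ can always be approximated within a factor of $e(H)$, by taking a maximal family of edge-disjoint copies of $H$. If $H$ is non-bipartite, then a large cut approximates $\ex(G,H)$ within a factor of $2$. Neither argument approximates $\ex(G,H)$ for bipartite $H$. Kortsarz, Langberg and Nutov \cite{KLN} studied this problem for even cycles and obtained polynomial ratios, for example $O(N^{1/3+\varepsilon})$ for $C_4$. As far as we know, a constant ratio had not been ruled out even for $C_4$. We rule it out for every bipartite graph with a cycle.

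\begin{theorem}\label{thm:main}
Let $H$ be a bipartite graph containing a cycle, and let $N$ denote the number of vertices of the input graph.
\begin{enumerate}
\item For every constant $\rho\ge1$, approximating $\ex(\cdot,H)$ within a factor of $\rho$ is NP-hard.
\item There is $c=c(H)>0$ such that $\ex(\cdot,H)$ cannot be approximated in polynomial time within a factor of $2^{(\log N)^c}$, unless $\mathrm{NP}\subseteq\mathrm{DTIME}(2^{(\log n)^{O(1)}})$.
\item If $H$ contains $C_4$ or $C_6$, then for every $\varepsilon>0$, approximating $\ex(\cdot,H)$ within a factor of $2^{(\log N)^{1-\varepsilon}}$ is NP-hard. Under the Sliding Scale Conjecture,\footnote{The form of the conjecture that we use is stated in Section \ref{sec:prelim}.} so is approximating it within $N^c$ for some $c=c(H)>0$.
\end{enumerate}
\end{theorem}

Together with \cite{ASS}, Item 1 implies the theorem of \cite{GH}. The hypothesis on $H$ cannot be weakened. In fact, we obtain a dichotomy for all finite families.

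\begin{corollary}\label{cor:main}
Let $\mathcal H$ be a finite family of graphs, each having an edge. If $\mathcal H$ contains a forest or contains no bipartite graph, then $\ex(\cdot,\mathcal H)$ has a polynomial-time constant-factor approximation. Otherwise, approximating it within any constant factor is NP-hard.
\end{corollary}

The hardness in both statements comes from a promise problem that does not mention $H$. In the problem $\Gap(g,m,\rho)$, the input is an $N$-vertex bipartite graph $B$ and a number $x$. The task is to distinguish between the following two cases:
\begin{itemize}
\item[] {\bf Yes:} $B$ has a subgraph with $x$ edges and no cycle of length at most $2g$.
\item[] {\bf No:} every $K_{m,m}$-free subgraph of $B$ has fewer than $x/\rho$ edges.
\end{itemize}

\begin{theorem}\label{thm:gap}
Fix $g,m\ge2$.
\begin{enumerate}
\item $\Gap(g,m,\rho)$ is NP-hard for every constant $\rho\geq 1$.
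\item For some $c>0$, the problem $\Gap(g,m,2^{(\log N)^c})$ is NP-hard under quasi-polynomial time reductions.
\item $\Gap(3,m,2^{(\log N)^{1-\varepsilon}})$ is NP-hard for every $\varepsilon>0$. Under the Sliding Scale Conjecture, $\Gap(3,m,N^c)$ is NP-hard for some $c>0$.
\end{enumerate}
\end{theorem}

The natural final statement would be NP-hardness within a factor of $N^{c(H)}$ for every $H$ as in Theorem \ref{thm:main}. We do not prove this. We reach a polynomial factor only conditionally, and only when $H$ has girth at most $6$.

Our reduction starts from the conflict structure that Feige, Goldwasser, Lov\'asz, Safra and Szegedy \cite{FGLSS} associate with a constraint satisfaction problem. For vertex deletion, the corresponding maximization problems were shown to be hard to approximate by Lund and Yannakakis \cite{LY}. With edges, the difficulty is that the choices have to interact through copies of a bipartite graph, and only through the intended copies. We build a bipartite graph in which each vertex on one side has an edge for every local assignment. Any $m$ pairwise conflicting assignments lead to $m$ vertices with a huge common neighborhood, whereas the edges of consistent assignments form a graph of large girth.

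For girth $8$, we achieve this using cosets of subspaces. For larger girth we use cosets in a non-abelian group. The idea of controlling short cycles of cosets by induction on the subgroups involved comes from Otto's acyclic groups \cite{Otto}. We need quantitative size bounds, so we construct our own groups. They consist of units of a truncated non-commutative algebra, in the spirit of Magnus \cite{Magnus}.

\paragraph{Paper organization:} Section \ref{sec:prelim} collects the tools we need. Section \ref{sec:construction} presents the reduction, assuming a suitable family of partitions. Such families are built in Section \ref{sec:linear} for $g=3$ and in Section \ref{sec:general} for every $g$. The results above are deduced in Section \ref{sec:main}.

\paragraph{Notation:} We write $[m]=\{1,\dots,m\}$, and logarithms are to base $2$. Implicit constants may depend on $g$, $m$ and the arity $t$ introduced below. All reductions are deterministic.

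\section{Preliminaries}\label{sec:prelim}

A {\em $t$-CSP} $\Psi$ consists of a set $Z$ of variables, an alphabet $\Sigma$ with $|\Sigma|\ge4$, and a list of $M$ constraints. Each constraint is given by a $t$-tuple of variables and the list of its satisfying assignments. The {\em value} $\val(\Psi)$ is the largest fraction of constraints satisfied by a single assignment $Z\to\Sigma$. We say that a reduction from 3SAT has {\em soundness} $\delta$ if it maps satisfiable formulas to instances of value $1$, and all other formulas to instances of value at most $\delta$. Throughout, $n$ is the size of the formula.

We use two known results. The first combines the PCP theorem \cite{ALMSS,AS} with Raz's parallel repetition theorem \cite{Raz}. The second is due to Dinur, Fischer, Kindler, Raz and Safra \cite{DFKRS}.

\begin{theorem}\label{thm:Raz}
For every $R\ge1$ (possibly depending on $n$), there is a reduction from 3SAT to $2$-CSPs with running time $n^{O(R)}$, alphabet size $2^{O(R)}$ and soundness $2^{-R}$.
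\end{theorem}

\begin{theorem}\label{thm:DFKRS}
For every $0<\beta<1$, there are a constant $t$ and a polynomial-time reduction from 3SAT to $t$-CSPs with alphabet size $n^{O(1)}$ and soundness $2^{-\Omega((\log n)^\beta)}$.
\end{theorem}

By the {\em Sliding Scale Conjecture} \cite{BGLR} we mean the assertion that Theorem \ref{thm:DFKRS} also holds for $\beta=1$.

Fix a $t$-CSP $\Psi$ and an integer $m\ge2$. Following \cite{FGLSS}, let $I$ be the set of pairs consisting of a constraint and one of its satisfying assignments. We may assume that $I\ne\emptyset$, and hence $\val(\Psi)M\ge1$. Put $P:=|I|+|Z|+|\Sigma|$. For $i\in I$ and $p\in[t]$, let $z_p(i)$ be the $p$th variable of the constraint of $i$, and let $\sigma_p(i)$ be the value that $i$ assigns to it. We call $p$ a {\em query}.

\begin{definition}
A set $J\subseteq I$ is {\em consistent} if $z_p(i)=z_p(j)$ implies $\sigma_p(i)=\sigma_p(j)$, for all $i,j\in J$ and $p\in[t]$. A {\em clash} is a set of $m$ elements of $I$ which, for some query $p$, have the same variable $z_p$ and pairwise distinct values $\sigma_p$.
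\end{definition}

\begin{lemma}\label{lem:list}
If $\val(\Psi)=1$, then there is a consistent set of size $M$. Every set $J\subseteq I$ containing no clash satisfies $|J|\le(tm)^t\,\val(\Psi)M$.
\end{lemma}
\begin{proof}
For the first part, restrict a satisfying assignment to each constraint. For the second, let $L(z)$ be the set of values that elements of $J$ assign to the variable $z$. Each query contributes fewer than $m$ values, so $|L(z)|\le tm$. Independently for each $z$, choose a uniformly random value from $L(z)$, or an arbitrary value if $L(z)$ is empty. Each $i\in J$ agrees with the resulting assignment with probability at least $(tm)^{-t}$. Elements that agree with it belong to distinct satisfied constraints. Hence $\val(\Psi)M\ge(tm)^{-t}|J|$.
\end{proof}

We also need the standard greedy construction of codes.

\begin{lemma}\label{lem:code}
Let $0<\eta<1$ and let $Q\ge4^{1/\eta}$ be a prime. For every $d\geq 1$, one can find in time $Q^{O(d)}$ a set of $2^d$ words in $\F_Q^d$, any two of which agree in at most $\eta d$ coordinates.
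\end{lemma}
\begin{proof}
At most $2^dQ^{d-\eta d}\le Q^d/2^d$ words agree with a given word in more than $\eta d$ coordinates. So the words can be chosen one at a time.
\end{proof}

\section{The main construction}\label{sec:construction}

Let $\Omega$ be a non-empty finite set with an equivalence relation $\sim_i$ for each $i\in I$. For $J\subseteq I$, a {\em $J$-cycle of length $k\ge2$} consists of distinct $\omega_1,\dots,\omega_k\in\Omega$ and elements $i_1,\dots,i_k\in J$ such that
$$
\omega_s\sim_{i_s}\omega_{s+1}\quad\text{and}\quad i_s\ne i_{s+1}\qquad\text{for all }s\in[k],
$$
where indices are taken modulo $k$.

\begin{definition}[$g$-representation]\label{def:rep}
We call $(\Omega,(\sim_i)_{i\in I})$ a {\em $g$-representation} of $\Psi$ if the following hold.
\begin{enumerate}
\item[(R1)] If $J$ is consistent, then there is no $J$-cycle of length at most $g$.
\item[(R2)] If $K$ is a clash, then the intersection of the relations $\sim_j$, $j\in K$, has at most $|\Omega|/(m|I|^{m+1})$ equivalence classes.
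\end{enumerate}
\end{definition}

\begin{construction}[$B(\Psi,\Omega)$]\label{construction:B}
Given a $g$-representation of $\Psi$, define a bipartite graph $B=B(\Psi,\Omega)$ as follows.
\begin{itemize}
\item One side of $B$ is $\Omega$. The other side consists of all pairs $(i,X)$, where $i\in I$ and $X$ is a class of $\sim_i$.
\item Join $\omega\in\Omega$ to $(i,X)$ if $\omega\in X$, and give this edge the {\em label} $i$.
\end{itemize}
\end{construction}

\noindent
Each $\omega\in\Omega$ lies on exactly one edge of each label, and $v(B)\le(|I|+1)|\Omega|$.

\begin{lemma}\label{lem:reduction}
Let $B=B(\Psi,\Omega)$ and $x:=M|\Omega|$.
\begin{enumerate}
\item If $\val(\Psi)=1$, then $B$ has a subgraph with $x$ edges and no cycle of length at most $2g$.
\item Every $K_{m,m}$-free subgraph of $B$ has at most $2(tm)^t\,\val(\Psi)\,x$ edges.
\end{enumerate}
\end{lemma}
\begin{proof}
For Item 1, take a consistent set $J$ of size $M$ and keep the $x$ edges whose labels lie in $J$. Consider a cycle of length $2k$ in this subgraph. Its two edges at a vertex of $\Omega$ have different labels, and its two edges at a vertex $(i,X)$ both have label $i$. So it gives a $J$-cycle of length $k$, and $k>g$ by (R1).

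For Item 2, let $B'\subseteq B$ be $K_{m,m}$-free. For $\omega\in\Omega$, let $J_\omega$ be the set of labels of the edges of $B'$ at $\omega$. Fix a clash $K$ and a class $Y$ of the intersection of the relations $\sim_j$, $j\in K$. All $\omega\in Y$ with $K\subseteq J_\omega$ are adjacent in $B'$ to the same $m$ vertices, so there are fewer than $m$ of them. There are at most $|I|^m$ clashes. Thus, by (R2), the number of $\omega$ for which $J_\omega$ contains a clash is at most
$$
|I|^m\cdot\frac{|\Omega|}{m|I|^{m+1}}\cdot m=\frac{|\Omega|}{|I|}.
$$
These vertices lie on at most $|\Omega|$ edges in total. Applying Lemma \ref{lem:list} to the other vertices of $\Omega$, we get
$$
e(B')\le\big(1+(tm)^t\,\val(\Psi)M\big)|\Omega|\le2(tm)^t\,\val(\Psi)\,x.\qedhere
$$
\end{proof}

It remains to construct small representations. This is the content of the next two sections.

\section{Excluding $4$-cycles and $6$-cycles}\label{sec:linear}

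The main result of this section gives a representation of polynomial size, whatever the size of the alphabet.

\begin{theorem}\label{thm:linear}
For fixed $t$ and $m$, a $3$-representation of a $t$-CSP can be constructed in time $P^{O(1)}$.
\end{theorem}

We assign a subspace to each element of $I$. The subspaces of a clash will have a large intersection, while those of two or three consistent elements will be nearly independent.

Put $\eta:=1/(24t(3m)^m)$ and fix a prime $Q\ge4^{1/\eta}$. Let $d:=C\lceil\log P\rceil$, where $C$ is a large constant. Use Lemma \ref{lem:code} to assign distinct codewords $(c_1(y),\dots,c_d(y))\in\F_Q^d$ to the elements $y$ of the disjoint union of $I$, $Z$ and $\Sigma$. Let $W:=\F_Q^3$ and $u(\lambda):=(1,\lambda,\lambda^2)$. Any three distinct vectors of the form $u(\lambda)$ are linearly independent.

A {\em block} is a triple $b=(p,s,h)$, where $p\in[t]$, $s\in[d]$ and $h:\F_Q\to[m]$. Let $T:=m^Q$ be the number of maps $h$. For $i\in I$ and a block $b=(p,s,h)$, put $r:=h(c_s(\sigma_p(i)))$ and
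$$
U_{i,b}:=u\big(c_s(z_p(i))\big)\otimes W^{\otimes(r-1)}\otimes u\big(c_s(i)\big)\otimes W^{\otimes(m-r)}\ \subseteq\ W^{\otimes(m+1)}.
$$
This is a subspace of dimension $3^{m-1}$. Finally, set
$$
V:=\bigoplus_bW^{\otimes(m+1)},\qquad U_i:=\bigoplus_bU_{i,b}\subseteq V,\qquad D:=\frac{Td}{2m^m}.
$$

\begin{lemma}\label{lem:clash-linear}
If $K$ is a clash, then $\dim\bigcap_{j\in K}U_j\ge D$.
\end{lemma}
\begin{proof}
Let $p$ be a query witnessing the clash, with common variable $z$. For at least $(1-m^2\eta)d\ge d/2$ coordinates $s$, the $m$ symbols $c_s(\sigma_p(j))$, $j\in K$, are distinct. For each such $s$, at least $T/m^m$ maps $h$ send these symbols bijectively to $[m]$. Given such $s$ and $h$, write $K=\{j_1,\dots,j_m\}$ so that $h(c_s(\sigma_p(j_r)))=r$. Then the non-zero vector
$$
u(c_s(z))\otimes u(c_s(j_1))\otimes\dots\otimes u(c_s(j_m))
$$
lies in $U_{j,(p,s,h)}$ for every $j\in K$. So at least $D$ blocks contribute to the intersection.
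\end{proof}

\begin{lemma}\label{lem:consistent-linear}
Let $J$ be a consistent set of size $2$ or $3$. The solutions of $\sum_{i\in J}v_i=0$ with $v_i\in U_i$ form a space of dimension at most $D/2$.
\end{lemma}
\begin{proof}
Call a block $b=(p,s,h)$ {\em poor} if $c_s$ is not injective on $J$, or is not injective on the set $\{z_p(i):i\in J\}$. There are at most $6\eta d\cdot tT$ poor blocks.

Suppose that $b$ is not poor, and partition $J$ into groups according to $z_p(i)$. Different groups have linearly independent first tensor factors. Within a group, consistency gives a common value $\sigma_p(i)$, and hence a common index $r$. The vectors $u(c_s(i))$ placed in the corresponding factor are linearly independent. Therefore the sum of the spaces $U_{i,b}$, $i\in J$, is direct.

It follows that every solution vanishes outside the poor blocks. So the dimension is at most $6\eta dtT\cdot3\cdot3^{m-1}=D/2$.
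\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:linear}]
Let $S\subseteq V$ consist of $0$ and all vectors $v_i$ occurring in a solution as in Lemma \ref{lem:consistent-linear}, over all consistent sets of size $2$ or $3$. Then $S=-S$ and $|S|\le4|I|^3Q^{D/2}$. Greedily choose a maximal set $\Omega\subseteq V$ in which no two distinct elements differ by an element of $S$. By maximality, $|\Omega|\ge|V|/|S|$. Define $\omega\sim_i\omega'$ if $\omega-\omega'\in U_i$.

Suppose that $J$ is consistent and that there is a $J$-cycle of length $k\in\{2,3\}$. Its elements $i_1,\dots,i_k$ are pairwise distinct. The vectors $\omega_{s+1}-\omega_s\in U_{i_s}$ sum to zero, so they lie in $S$. This contradicts the choice of $\Omega$, and proves (R1).

By Lemma \ref{lem:clash-linear}, the intersection of the relations of a clash has at most
$$
|V|Q^{-D}\le|\Omega|\cdot|S|Q^{-D}\le|\Omega|\cdot4|I|^3Q^{-D/2}
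$$
classes. For $C$ large enough we have $Q^{D/2}\ge4mP^{m+4}$, which gives (R2). Finally, $\dim V=O(\log P)$ and $Q$ is a constant. Hence $|V|=P^{O(1)}$, and every step can be carried out by enumeration in time $P^{O(1)}$.
\end{proof}

\section{Excluding all short cycles}\label{sec:general}

Cosets of subspaces naturally create cycles of length $8$ in $B$, since $v+v'-v-v'=0$ for all $v\in U_i$ and $v'\in U_j$. To reach larger girth, we pass to a non-abelian group. The price is a larger dependence on the alphabet.

\begin{theorem}\label{thm:general}
For fixed $t$, $m$ and $g\geq 2$, a $g$-representation of a $t$-CSP can be constructed in time $P^{(\log|\Sigma|)^{O(1)}}$.
\end{theorem}

We define the group in Section \ref{subsec:group} and prove the theorem in Section \ref{subsec:proof}.

\subsection{The group}\label{subsec:group}

First choose $O(\log|\Sigma|)$ maps $\Sigma\to[m]$ such that every $m$-subset of $\Sigma$ is mapped bijectively by one of them. For this, encode $\Sigma$ using Lemma \ref{lem:code} with $\eta=1/m^2$. Any $m$ codewords have pairwise distinct symbols in some coordinate, so it suffices to compose each coordinate with every map $\F_Q\to[m]$.

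A {\em type} is a pair $\tau=(p,h)$, where $p\in[t]$ and $h$ is one of the chosen maps. There are $O(\log|\Sigma|)$ types. For $i\in I$, put $\kappa_\tau(i):=h(\sigma_p(i))\in[m]$. Note that if $i,j$ lie in a consistent set, then
\begin{equation}\label{eq:consistent}
\kappa_\tau(i)\ne\kappa_\tau(j)\quad\Longrightarrow\quad z_p(i)\ne z_p(j).
\end{equation}

Take a prime $q$ with $mP^{m+1}\le q\le2mP^{m+1}$, and identify each of $I$, $Z$ and $[m]$ with a subset of $\F_q$. The {\em coordinates} of $i\in I$ are the field elements $i$ and $\kappa_\tau(i)$, where $\tau$ ranges over all types.

\begin{definition}[letters]
A {\em letter} is a tuple $(\tau,z;j_1,\dots,j_m)$, where $\tau=(p,h)$ is a type, $z\in Z$, and $j_1,\dots,j_m\in I$ satisfy $\kappa_\tau(j_r)=r$ for all $r\in[m]$. We say that the letter has {\em query} $p$ and {\em variable} $z$, and that it {\em contains} $j_r$ in {\em slot} $r$. The letter {\em belongs to} $i\in I$ if it contains $i$ and $z=z_p(i)$.
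\end{definition}

\noindent
The elements $j_1,\dots,j_m$ are distinct, and $i$ can appear only in slot $\kappa_\tau(i)$. We do not require a letter to belong to the elements it contains.

A {\em word} is a finite sequence of letters, and a {\em factor} is a subword of consecutive letters. A word belongs to $i$ if all its letters do. An element is {\em common} in a word if every letter of the word contains it.

\begin{definition}[bad words]
A non-empty word $w$ is {\em coherent} if it has a common element, and any two of its letters with the same query have the same variable. If a coherent word $w$ has exactly $c$ common elements and uses exactly $b$ different queries, then its {\em rank} is
$$
\rk(w):=t(m-c)+b.
$$
A word $w$ is {\em bad} if it is coherent and its length is greater than $g^{\rk(w)}$.
\end{definition}

\noindent
Ranks lie between $1$ and $tm$. Every non-empty word belonging to some $i$ is coherent. Put $L:=g^{tm+1}$ and $\Delta:=(m+2)L$.

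\begin{definition}[tests]
Let $0\le\ell\le L$, and let $f$ be an $\F_q$-valued function on the words of length $\ell$. We call $f$ {\em admissible} if, for each fixed sequence of types, it is given by a polynomial which has
\begin{itemize}
\item degree at most $\Delta$ in the variable of each letter, and
\item total degree at most $\Delta$ in the coordinates of the element in each slot of each letter.
\end{itemize}
A {\em test} is an admissible function that vanishes on every word having a bad factor.
\end{definition}

Let $\mathcal W$ be the $\F_q$-algebra whose basis is the set of words of length at most $L$. The product is concatenation, with longer words set to zero, and the identity $1$ is the empty word. Extend each test linearly to $\mathcal W$, giving it the value zero on words of other lengths. Let $\mathcal N$ be the common kernel of all tests. Fixing the first or the last letter in a test produces a test, so $\mathcal N$ is a two-sided ideal. Put $\mathcal A:=\mathcal W/\mathcal N$.

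Let $\mathcal A^+\subseteq\mathcal A$ be the span of the non-empty words. For $i\in I$, let $\mathcal A_i\subseteq\mathcal A^+$ be the span of the non-empty words belonging to $i$. These spaces are closed under multiplication and consist of nilpotent elements. Hence
$$
\Gamma:=1+\mathcal A^+\qquad\text{and}\qquad\Gamma_i:=1+\mathcal A_i
$$
are a group and a subgroup of it.

\begin{lemma}\label{lem:size}
We have $|\Gamma|\le P^{(\log|\Sigma|)^{O(1)}}$, and the cosets of all the subgroups $\Gamma_i$ can be computed in time $P^{(\log|\Sigma|)^{O(1)}}$.
\end{lemma}
\begin{proof}
The parameters $L$, $\Delta$ and $m$ are constants. There are $O(\log|\Sigma|)$ types, and each element has $O(\log|\Sigma|)$ coordinates. So the admissible functions span a space of dimension $(\log|\Sigma|)^{O(1)}$, and this bounds $\dim\mathcal A$. Since $q=P^{O(1)}$, the bound on $|\Gamma|$ follows. There are $P^{O(1)}$ words of length at most $L$, so $\mathcal A$ and the spaces $\mathcal A_i$ can be computed by linear algebra in time $P^{O(1)}$. The cosets can then be listed in time polynomial in $P|\Gamma|$.
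\end{proof}

\begin{lemma}\label{lem:clash-group}
If $K$ is a clash, then $\big|\bigcap_{j\in K}\Gamma_j\big|\ge q$.
\end{lemma}
\begin{proof}
Let $p$ be a query witnessing the clash, with common variable $z$. There is a type $\tau=(p,h)$ such that $\kappa_\tau$ maps $K$ bijectively to $[m]$. Placing the elements of $K$ in their slots gives a letter $e=(\tau,z;j_1,\dots,j_m)$ that belongs to all of them. No word of length $1$ is bad, so the constant function $1$ on letters is a test. Thus $e\ne0$ in $\mathcal A$. The $q$ elements $1+\lambda e$, $\lambda\in\F_q$, are distinct and lie in $\Gamma_j$ for all $j\in K$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:general}}\label{subsec:proof}

The heart of the proof is that the subgroups of a consistent set satisfy no short relation.

\begin{proposition}\label{prop:free}
Let $2\le k\le g$, and let $i_1,\dots,i_k$ lie in a consistent set, with $i_s\ne i_{s+1}$ for $s<k$. If $a_s\in\mathcal A_{i_s}\setminus\{0\}$ for all $s\in[k]$, then
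$$
(1+a_1)(1+a_2)\cdots(1+a_k)\ne1.
$$
\end{proposition}

\begin{proof}
We construct a test that distinguishes the two sides. Write each $a_s$ as a linear combination of non-empty words belonging to $i_s$. Since $a_s\ne0$, there is a test $f_s$ with $f_s(a_s)\ne0$. Let $\ell_s\ge1$ be its length. Restricting a test to one sequence of types, and setting it to zero elsewhere, gives a test. So we may assume that $f_s$ is supported on a single sequence of types.

The test $f_s$ is non-zero on some word belonging to $i_s$. This word is coherent and not bad, so $\ell_s\le g^{tm}$. Hence $\ell:=\ell_1+\dots+\ell_k\le L$.

Divide the positions $1,\dots,\ell$ into consecutive {\em segments} of lengths $\ell_1,\dots,\ell_k$. Concatenating the type sequences of $f_1,\dots,f_k$ assigns a type $\tau_\nu$, with query $p_\nu$, to each position $\nu$. For a position $\nu$ in segment $s$, define its {\em targets} to be
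$$
i(\nu):=i_s\qquad\text{and}\qquad\zeta_\nu:=z_{p_\nu}(i_s).
$$
We call slot $\kappa_{\tau_\nu}(i_s)$ the {\em pinned slot} at $\nu$.

Let $w$ be a word with type sequence $\tau_1,\dots,\tau_\ell$. Let $y_\nu$ be the element in the pinned slot at $\nu$, and let $\xi_\nu$ be the variable of the letter at $\nu$. Let $\bar w$ be the word obtained by replacing $y_\nu$ with $i(\nu)$ and $\xi_\nu$ with $\zeta_\nu$, for every $\nu$. The resulting tuples are again letters. Write $\bar w_s$ for the part of $\bar w$ in segment $s$.

Let $E(w)$ be the product of all the following terms:
\begin{enumerate}[(a)]
\item $y_\nu-y_\mu$ for $\nu<\mu$ with $i(\nu)\ne i(\mu)$, and $\xi_\nu-\xi_\mu$ for $\nu<\mu$ with $\zeta_\nu\ne\zeta_\mu$;
\item $y_\nu-i_s$ for $\nu,s$ with $i_s\ne i(\nu)$, and $\xi_\nu-z_{p_\nu}(i_s)$ for $\nu,s$ with $z_{p_\nu}(i_s)\ne\zeta_\nu$;
\item $\kappa_{\tau_\mu}(y_\nu)-r$ for all $\nu,\mu$ and all $r\in[m]\setminus\{\kappa_{\tau_\mu}(i(\nu))\}$.
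\end{enumerate}
On the words satisfying $w=\bar w$, the function $E$ takes a single value $E_0$, and $E_0\ne0$. Define
$$
f(w):=E(w)\prod_{s=1}^kf_s(\bar w_s),
$$
and let $f$ be zero on words with any other type sequence.

\begin{claim}\label{claim:test}
$f$ is a test.
\end{claim}
\begin{proof}
The product $\prod_sf_s(\bar w_s)$ depends only on the slots that are not pinned, and has degree at most $\Delta$ in each of them. The polynomial $E$ depends only on the variables $\xi_\nu$ and the pinned slots, and has degree at most $L+g+mL\le\Delta$ in each of them. So $f$ is admissible.

Suppose for contradiction that $f(w)\ne0$ and that $w$ has a bad factor $u$. Since none of the terms in (c) vanishes,
\begin{equation}\label{eq:pinned}
\kappa_{\tau_\mu}(y_\nu)=\kappa_{\tau_\mu}(i(\nu))\qquad\text{for all }\nu,\mu.
\end{equation}
The segments cut $u$ into at most $k$ non-empty {\em pieces}. Consider a piece $u_s$, lying in segment $s$, and let $\bar u_s$ be the corresponding factor of $\bar w_s$. By \eqref{eq:pinned}, a common element of $u$ that occupies the pinned slot at one position of $u_s$ does so at every position of $u_s$. In this case we say that it is {\em pinned in $u_s$}. At most one common element of $u$ is pinned in $u_s$.

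The word $\bar u_s$ belongs to $i_s$, so it is coherent. Its common elements include $i_s$ and every common element of $u$ that is not pinned in $u_s$. The latter are different from $i_s$, since they occupy other slots. Also, every query used by $\bar u_s$ is used by $u$. It follows that $\rk(\bar u_s)\le\rk(u)$, and that equality is possible only if
\begin{itemize}
\item[($*$)] some common element $j$ of $u$ is pinned in $u_s$, and $u_s$ uses every query used by $u$.
\end{itemize}
Since $f_s(\bar w_s)\ne0$, the word $\bar u_s$ is not bad. Thus the length of $u_s$ is at most $g^{\rk(\bar u_s)}\le g^{\rk(u)}$. As $u$ is bad, it must have at least two pieces.

We now show that ($*$) fails for every piece. Suppose that it holds for $u_s$. Take a position $\mu$ of $u$ in a neighboring segment $s'=s\pm1$. By ($*$), there is a position $\nu$ of $u_s$ with $p_\nu=p_\mu$, and $y_\nu=j$. The letter at $\mu$ also contains $j$, and there are two cases.

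If $j$ is in the pinned slot at $\mu$, then $y_\nu=y_\mu$. But $i(\nu)=i_s\ne i_{s'}=i(\mu)$, so a term in (a) vanishes.

If $j$ is in another slot at $\mu$, then $\kappa_{\tau_\mu}(j)\ne\kappa_{\tau_\mu}(i_{s'})$. By \eqref{eq:pinned}, this says that $\kappa_{\tau_\mu}(i_s)\ne\kappa_{\tau_\mu}(i_{s'})$. Since $p_\nu=p_\mu$, we get $\zeta_\nu\ne\zeta_\mu$ from \eqref{eq:consistent}. On the other hand, $\xi_\nu=\xi_\mu$ because $u$ is coherent. Again a term in (a) vanishes.

Both cases contradict $E(w)\ne0$. So every piece satisfies $\rk(\bar u_s)\le\rk(u)-1$, and the length of $u$ is at most $k\cdot g^{\rk(u)-1}\le g^{\rk(u)}$. This contradicts the assumption that $u$ is bad.
\end{proof}

\begin{claim}\label{claim:value}
$f\big((1+a_1)\cdots(1+a_k)\big)=E_0\prod_{s=1}^kf_s(a_s)$.
\end{claim}
\begin{proof}
Expand the product. Each term is a scalar multiple of a word $w$ obtained by choosing a subset of $[k]$ and concatenating, for each chosen $s$, a non-empty word belonging to $i_s$. In such a term, call $i_s$ the {\em owner} of the positions coming from $a_s$.

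Suppose that $f(w)\ne0$, and that some position $\nu$ has an owner $i_s\ne i(\nu)$. If $\kappa_{\tau_\nu}(i_s)=\kappa_{\tau_\nu}(i(\nu))$, then $i_s$ occupies the pinned slot, so $y_\nu=i_s$. Otherwise, \eqref{eq:consistent} gives $\xi_\nu=z_{p_\nu}(i_s)\ne\zeta_\nu$. In both cases a term in (b) vanishes, a contradiction.

So in every term with $f(w)\ne0$, the owner of each position $\nu$ is $i(\nu)$. The sequence $i(1),\dots,i(\ell)$ changes its value exactly at the $k-1$ boundaries between segments. Hence all $k$ indices were chosen, and the word taken from $a_s$ fills exactly segment $s$. For every term of this form with the prescribed types, we have $w=\bar w$ and $E(w)=E_0$. Summing over these terms gives the claim.
\end{proof}

By Claims \ref{claim:test} and \ref{claim:value}, the test $f$ is non-zero on $(1+a_1)\cdots(1+a_k)$. On the other hand, $f(1)=0$ because $\ell\ge1$. This proves the proposition.
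\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Take $\Omega:=\Gamma$, and let the classes of $\sim_i$ be the left cosets of $\Gamma_i$. The running time is given by Lemma \ref{lem:size}. By Lemma \ref{lem:clash-group}, the intersection of the relations of a clash has at most $|\Gamma|/q\le|\Omega|/(m|I|^{m+1})$ classes, which is (R2).

For (R1), suppose that $J$ is consistent and that there is a $J$-cycle of length $k\le g$. Then $\omega_{s+1}=\omega_s(1+a_s)$ for some non-zero $a_s\in\mathcal A_{i_s}$. Going once around the cycle gives $(1+a_1)\cdots(1+a_k)=1$, contradicting Proposition \ref{prop:free}.
\end{proof}

\section{Putting it all together}\label{sec:main}

\subsection{Hardness}

\begin{proof}[Proof of Theorem \ref{thm:gap}]
Start from a reduction of 3SAT to $t$-CSPs with soundness $\delta$. Construct a $g$-representation of the resulting instance $\Psi$, and output $B(\Psi,\Omega)$ and $x=M|\Omega|$. By Lemma \ref{lem:reduction}, this is a reduction to $\Gap(g,m,\rho)$ whenever
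\begin{equation}\label{eq:gap}
\rho<\frac{1}{2(tm)^t\,\delta}.
\end{equation}

For Item 1, use Theorem \ref{thm:Raz} with a constant $R$ large enough for \eqref{eq:gap} to hold. The alphabet has constant size, so Theorem \ref{thm:general} gives a representation in polynomial time.

For Item 2, use Theorem \ref{thm:Raz} with $R=\lceil\log n\rceil$. Then $P=n^{O(\log n)}$, $\log|\Sigma|=O(\log n)$ and $\delta\le1/n$. By Theorem \ref{thm:general}, the running time and the number $N$ of vertices are at most $2^{(\log n)^C}$ for some $C=C(g,m)$. With $c:=1/(2C)$ we have $2^{(\log N)^c}\le2^{\sqrt{\log n}}$, which satisfies \eqref{eq:gap} for large $n$.

For Item 3, we may assume that $\varepsilon<1$. Use Theorem \ref{thm:DFKRS} with $\beta=1-\varepsilon/2$, followed by Theorem \ref{thm:linear}. The reduction takes polynomial time, so $\log N=O(\log n)$. Hence $\rho=2^{(\log N)^{1-\varepsilon}}$ satisfies \eqref{eq:gap} for large $n$. Under the Sliding Scale Conjecture we have $\delta=n^{-\Omega(1)}$, and then $\rho=N^c$ satisfies \eqref{eq:gap} for a small enough $c>0$.
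\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $m:=v(H)$, so that $H\subseteq K_{m,m}$. Choose $g$ such that $H$ has a cycle of length at most $2g$; for Item 3, take $g=3$. In a Yes instance of $\Gap(g,m,\rho)$, the subgraph without short cycles is $H$-free, so $\ex(B,H)\ge x$. In a No instance, every $H$-free subgraph is $K_{m,m}$-free, so $\ex(B,H)<x/\rho$. An approximation within a factor of $\rho$ distinguishes these cases, and Theorem \ref{thm:gap} applies.
\end{proof}

\subsection{The dichotomy}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Suppose first that $\mathcal H$ has a bipartite member and contains no forest. Let $g$ and $m$ both equal the largest number of vertices in a member of $\mathcal H$. Every graph without cycles of length at most $2g$ is $\mathcal H$-free, and every $\mathcal H$-free graph is $K_{m,m}$-free. As above, hardness follows from Item 1 of Theorem \ref{thm:gap}.

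We turn to the algorithms. Inputs of bounded size can be solved by exhaustive search, and on larger inputs the isolated vertices of members of $\mathcal H$ play no role. So assume that no member has an isolated vertex. We consider three cases.

\paragraph{Case 1:} $\mathcal H$ has no bipartite member. A greedy cut of $G$ is $\mathcal H$-free and has at least $e(G)/2$ edges.

\paragraph{Case 2:} $\mathcal H$ contains a forest $F$ but no star forest. Let $N'$ be the number of non-isolated vertices of $G$. A minimal set of edges covering these vertices is a star forest. So it is $\mathcal H$-free, and it has at least $N'/2$ edges. A graph with $N'$ non-isolated vertices and more than $v(F)N'$ edges has a subgraph of minimum degree at least $v(F)$, and therefore contains $F$. Hence we obtain a $2v(F)$-approximation.

\paragraph{Case 3:} $\mathcal H$ contains a star forest $F$. Put $f:=v(F)$. Whether a star or a matching is $\mathcal H$-free depends only on its size. So we can find, in polynomial time, a largest subgraph of $G$ that is an $\mathcal H$-free star or an $\mathcal H$-free matching. Let $y$ be its number of edges.

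Consider any $\mathcal H$-free subgraph $G'\subseteq G$. Its maximum degree and its matching number are both at most $y$. It has fewer than $f$ vertices of degree at least $2f$, since otherwise $F$ could be embedded greedily. These vertices meet at most $fy$ edges. The remaining edges form a graph with maximum degree less than $2f$ and matching number at most $y$, so there are at most $4fy$ of them. Thus $e(G')\le5fy$, and we obtain a $5f$-approximation.
\end{proof}

\end{document}
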